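\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\RP{\mathbb{RP}}
\def\L{\mathcal L}
\def\dH{\dim_{\mathcal H}}
\def\dP{\dim_{\mathcal P}}
\def\one{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Radial projections and the distribution of simplices]
{Radial projections from spanned planes\\ and the distribution of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\le k\le d-1$ and let $T_k(E)$ be the set of congruence classes of
$k$-simplices with vertices in a compact set $E\subset\R^d$. We prove that
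$T_k(E)$ has positive Lebesgue measure if
\[
\dH E>\max\Big\{k,\ \frac d2+\frac{d+2}{4(d-k)+6}\Big\},
\]
and in particular if $\dH E>\max\{k,\frac{d+1}2\}$. For $k\le d-2$, all earlier
exponents exceed $\frac{d+k-1}{2}$. The result holds in a stronger form, in which
$k$ of the $k+1$ vertices are pinned, and in that form it is sharp for all
$k>\frac d2$. If the Hausdorff and packing dimensions of $E$ agree, the exponent
$\max\{k,\frac d2\}$ suffices for every $k$. For the unpinned problem our exponent
is within less than $1$ of the optimal one, which we do not determine.
\end{abstract}

\maketitle

\section{Introduction}

Given pins $B=(b_1,\dots,b_k)\in(\R^d)^k$, consider the map
\begin{equation}\label{Phi}
\Phi_B(x)=\big(|x-b_1|^2,\dots,|x-b_k|^2\big),\qquad x\in\R^d .
\end{equation}
The image of $f\,dx$ under $\Phi_B$ is described by a generalized Radon transform,
which integrates $f$ over the $(d-k)$-dimensional spheres $\{\Phi_B=\vec t\,\}$.
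The model case $k=1$ is the spherical averaging operator that underlies the
distance problem of Falconer \cite{Fal85}. For $k\ge2$, the map $\Phi_B$ records how
a new vertex is attached to a face, and so it governs the set
\[
T_k(E)=\big\{(|x^i-x^j|)_{0\le i<j\le k}: x^0,\dots,x^k\in E\big\}
\subset\R^{\binom{k+1}2}
\]
of labeled $k$-simplices in $E$, taken up to congruence.

Grafakos, Greenleaf, Iosevich and Palsson \cite{GGIP} showed that $T_k(E)$ has
positive measure if $\dH E>d-\frac{d-1}{2k}$. Other sufficient exponents are
$\frac{d+k+1}2$ \cite{EHI}, $\frac{dk+1}{k+1}$ \cite{GILP} (which becomes
$\frac{d^2k}{dk+d-1}$ when combined with \cite{DZ}), and $\frac{d+k}2$
\cite{IPPS,BFOPR}. In the range $2\le k\le d-1$, the best results known to us are
the exponent
\begin{equation}\label{BOP}
\frac{d^2+dk+k}{2d+1}=\frac{d+k-1}2+\frac14+\frac{2k+1}{8d+4}
\end{equation}
of Borges, Ou and Pasquariello \cite{BOP}, and the exponent $d-1$ of Pham, Shen and
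Xue \cite{PSX}. For $k=1$, a proof that $\frac d2$ suffices was recently given in
\cite{OAI}; it is not used here.

In \eqref{BOP}, each additional vertex costs about half a dimension. The purpose of
this paper is to remove that cost. Set
\begin{equation}\label{s0}
s_0(k,d)=\max\Big\{k,\ \frac d2+\frac{d+2}{4(d-k)+6}\Big\}.
\end{equation}
Clearing denominators, one finds that
\begin{equation}\label{cases}
s_0(k,d)=k\quad\text{if } k<d\le 2k-1,\qquad
\frac d2<s_0(k,d)<\frac{d+1}2\quad\text{if } d\ge 2k .
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $2\le k\le d-1$, and let $E\subset\R^d$ be compact with $\dH E>s_0(k,d)$. Then
$E$ supports a probability measure $\mu$ such that
\begin{equation}\label{ac}
(\Phi_B)_*\mu\ll\L^k\qquad\text{for $\mu^k$-almost every } B\in E^k .
\end{equation}
In particular $\L^k(\Phi_B(E))>0$ for these $B$. If $k>\frac d2$, the exponent
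$s_0(k,d)=k$ cannot be lowered.
\end{theorem}

The exponent $\frac d2$ is reached under a regularity hypothesis. We write $\dP$
for packing dimension.

\begin{theorem}\label{regular}
Let $2\le k\le d-1$, and let $E\subset\R^d$ be compact with
\[
2\dH E-\dP E>k\qquad\text{and}\qquad 3\dH E-\dP E>d .
\]
Then $E$ supports a probability measure satisfying \eqref{ac}. In particular, this
is so if $\dH E=\dP E>\max\{k,\frac d2\}$.
\end{theorem}

\begin{corollary}\label{simplex}
Under the hypotheses of either theorem,
\[
\L^{\binom{k+1}2}(T_k(E))>0 .
\]
More generally, let $\Gamma$ be a finite graph whose vertices can be ordered so that
each has at most $k$ earlier neighbors. Then the vectors of edge lengths of the
realizations of $\Gamma$ in $E$ form a set of positive Lebesgue measure.
\end{corollary}

\begin{remark}
Corollary \ref{simplex} improves all of the exponents listed above whenever
$2\le k\le d-2$. For triangles in $\R^4$ it replaces $\frac{26}9$ by $\frac{17}7$,
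and for tetrahedra in $\R^5$ it replaces $\frac{43}{11}$ by $3$. For $d=2k$ large,
the exponent drops from about $\frac{3d}4$ to less than $\frac{d+1}2$. For fixed $k$
it is $\frac d2+\frac14+O(\frac1d)$. The case $k=d-1$ is due to \cite{PSX}, and we
prove no new upper bound for $k=d$.
\end{remark}

\begin{remark}
One would like to have \eqref{ac} for every compact set of dimension greater than
$\max\{k,\frac d2\}$, which would be optimal. Theorem \ref{main} proves this for
$k>\frac d2$. For $k\le\frac d2$ it falls short by less than $\frac12$. In that range
the optimal statement would imply the pinned Falconer conjecture, which to our
knowledge is open. For $T_k(E)$ itself, Proposition \ref{lower} shows that the best
exponent is at least $\max\{\frac d2,\,k-1+\frac1k\}$. Thus Corollary \ref{simplex}
is within $1-\frac1k$ of the truth for all $2\le k\le d-1$, but we do not claim that
it is sharp.
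\end{remark}

Let us describe the argument and its sources. The Fourier transform of
$(\Phi_B)_*\mu$ is an extension operator for the paraboloid. This was exploited in
\cite{IPPS}, and it was combined in \cite{BOP} with the weighted estimates of Du and
Zhang \cite{DZ}. We freeze $k-1$ of the pins and integrate out the corresponding
$k-1$ frequency variables exactly, by Plancherel's theorem. What remains is an
extension operator for a sphere, and it sees the last pin only through its direction
from the plane spanned by the others. By the radial projection theorem of Ren
\cite{Ren}, which builds on \cite{OSW}, passing to this direction costs no dimension
beyond what the size of the sphere forces. This is where the gain comes from.
Cylindrical coordinates around the span of the pins were used for $k=d-1$ in
\cite{PSX}. Ren's theorem was previously iterated by Bright, Ortiz and Zakharov
\cite{BOZ} in order to count spanned hyperplanes.

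The paper is organized as follows. Sec.~\ref{sec:radial} treats radial projections
from spanned planes, and Sec.~\ref{sec:cyl} contains the weighted estimate. The
results stated above are proved in Sec.~\ref{sec:appl}, and examples are given in
Sec.~\ref{sec:sharp}.

Throughout, $X\lesssim Y$ means $X\le CY$ with $C$ independent of the frequency,
the scale and the variables of integration. A finite measure $\mu$ is
\emph{$s$-Frostman} if $\mu(B(x,r))\lesssim r^s$ for all $x$ and $r$. For such a
measure on $\R^d$ one has the standard bound (see \cite{Mat15})
\begin{equation}\label{ball}
\int_{|\zeta|\le R}|\widehat\lambda(\zeta)|^2\,d\zeta\lesssim \|\lambda\|\,R^{d-s},
\qquad 0\le\lambda\le\mu,\quad R\ge1 ,
\end{equation}
where $\|\lambda\|$ is the total mass.

\section{Radial projections from spanned planes}\label{sec:radial}

Let $b_1,\dots,b_j\in\R^d$ be affinely independent, with affine span $P$. For
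$x\in\R^d$, let $x''$ denote $x$ minus its orthogonal projection onto $P$. This
vector lies in the $(d-j+1)$-dimensional space orthogonal to $P$. The \emph{radial
projection from $P$} is the map
\[
\pi_P:\R^d\setminus P\to\RP^{d-j},\qquad \pi_P(x)=\R x'' .
\]
On projective space we use the metric $\delta(v,w)=|v\wedge w|/(|v||w|)$, the sine of
the angle. Given a probability measure $\mu$ and $t>0$, define the Borel function
\begin{equation}\label{Mt}
M_t(b_1,\dots,b_j;y)=\sup_{0<r\le1}r^{-t}\,\mu\{x:\delta(x'',y'')\le r\},
\end{equation}
with the value $\infty$ if $b_1,\dots,b_j,y$ are affinely dependent. By the triangle
inequality, for every $M\ge1$, every nonzero $v$ orthogonal to $P$ and every $r>0$,
\begin{equation}\label{cap}
\mu\{y: M_t(b_1,\dots,b_j;y)\le M,\ \delta(y'',v)\le r\}\le M(2r)^t .
\end{equation}

\begin{proposition}\label{flats}
Let $\mu$ be an $s$-Frostman probability measure on $\R^d$ that vanishes on every
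affine hyperplane. If $1\le j\le d-1$ and $0<t<\min\{s,d-j\}$, then
$M_t(b_1,\dots,b_j;y)<\infty$ for $\mu^{j+1}$-almost every $(b_1,\dots,b_j,y)$.
\end{proposition}

We deduce this from the following form of Ren's theorem.

\begin{theorem}[Ren {\cite[Theorem 1.13]{Ren}}]\label{ren}
Let $N\ge2$ and $0<t<t'\le N-1$. Let $\lambda_1,\lambda_2$ be $t'$-Frostman measures
on $\R^N$, with disjoint compact supports, that vanish on every affine hyperplane.
For each $\epsilon>0$ there are a set $G\subset\R^N\times\R^N$ with
$(\lambda_1\times\lambda_2)(G^c)<\epsilon$ and a constant $C$ such that
\[
\lambda_2\{y\in T:(x,y)\in G\}\le Cr^t
\]
for all $x\in\supp\lambda_1$, all $r>0$, and all $r$-tubes $T$ through $x$.
\end{theorem}

The statement in \cite{Ren} has parameters $K$ and $r_0$, and two exceptional sets.
The first has measure $O(K^{-\eta})$ with $\eta>0$, uniformly in $r_0$. The second
consists of the pairs lying in an $r_0$-neighborhood of a $\lceil t'\rceil$-plane
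whose mass is at least $K^{-1}$. To obtain the form above, take $K$ large and then
$r_0$ small. Since hyperplanes are null, compactness shows that the second set is
then empty. See also \cite[Appendix A]{BOZ}.

Write $\dim\lambda\ge\sigma$ if $\lambda(A)=0$ for all Borel sets $A$ with
$\dH A<\sigma$. By \cite[Proposition 10.2]{Fal97}, this holds if and only if
\begin{equation}\label{local}
\sup_{0<r\le1}r^{-t}\lambda(B(x,r))<\infty
\quad\text{for $\lambda$-almost every $x$, for each $t<\sigma$.}
\end{equation}
In that case, for each $t<\sigma$, the measure $\lambda$ is a countable sum of
compactly supported $t$-Frostman measures.

\begin{lemma}\label{onestep}
Let $N\ge2$, and let $\lambda$ be a finite measure on $\RP^N$ that vanishes on
hyperplanes and has $\dim\lambda\ge\sigma>0$. For $\lambda$-almost every $x$, the
projection $\pi_x:\RP^N\setminus\{x\}\to\RP^{N-1}$ from $x$ satisfies
$\dim(\pi_x)_*\lambda\ge\min\{\sigma,N-1\}$.
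\end{lemma}

\begin{proof}
Since the hyperplane at infinity is null, we may work in $\R^N$, where $\pi_x(y)$ is
the line through $x$ and $y$. Fix $t<t'<\min\{\sigma,N-1\}$ and write
$\lambda=\sum_i\lambda^i$, with each $\lambda^i$ compactly supported and
$t'$-Frostman. Let $U,U'$ be disjoint closed balls with rational centers and radii.
Apply Theorem \ref{ren} to $\lambda^i|_U$ and $\lambda^{i'}|_{U'}$ with
$\epsilon=1,\frac12,\frac13,\dots$. We find that, for $\lambda^i$-almost every
$x\in U$, the measure $\lambda^{i'}|_{U'}$ is carried by countably many sets, on each
of which its image under $\pi_x$ is $t$-Frostman. Hence
$\lambda^{i'}(U'\cap\pi_x^{-1}A)=0$ whenever $\dH A<t$.

There are countably many choices of $i,i',U,U'$. For each $x$, the balls $U'$ that
are paired with some $U\ni x$ cover $\R^N\setminus\{x\}$. So
$\dim(\pi_x)_*\lambda\ge t$ for almost every $x$. Now let $t$ increase to
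$\min\{\sigma,N-1\}$ along a sequence.
\end{proof}

\subsection{Proof of Proposition \ref{flats}}
As hyperplanes are null, almost every tuple of at most $d+1$ points is affinely
independent. Let $P_j$ be the affine span of $b_1,\dots,b_j$, and put
$\lambda_j=(\pi_{P_j})_*\mu$. We show by induction that
\begin{equation}\label{dimj}
\dim\lambda_j\ge\min\{s,d-j\}\qquad\text{for $\mu^j$-almost every }(b_1,\dots,b_j).
\end{equation}
By \eqref{local}, this is equivalent to the proposition, and the inequality in
\eqref{dimj} defines a measurable set of tuples.

The case $j=1$ is Lemma \ref{onestep} with $N=d$. Suppose that $j\le d-2$, and fix a
tuple for which the inequality holds. The measure $\lambda_j$ on $\RP^{d-j}$ vanishes
on hyperplanes, because their preimages lie in hyperplanes of $\R^d$. The map
$\pi_{P_{j+1}}$ is $\pi_{P_j}$ followed by projection from the point
$\pi_{P_j}(b_{j+1})$. When $b_{j+1}$ has law $\mu$, this point has law $\lambda_j$.
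Lemma \ref{onestep} with $N=d-j$ therefore gives
$\dim\lambda_{j+1}\ge\min\{s,d-j-1\}$ for almost every $b_{j+1}$, and Fubini's theorem
completes the induction. \qed

\section{A weighted estimate in cylindrical coordinates}\label{sec:cyl}

The second ingredient is the fractal $L^2$ estimate of Du and Zhang. We state it in
the extension form, which is dual to the decay of spherical averages.

\begin{theorem}[Du and Zhang {\cite[Theorems 2.3 and 2.8]{DZ}}]\label{dz}
Let $D\ge2$, $\frac D2<\alpha<D$ and $0<\beta<\frac{D-1}{D}\alpha$. Let $\Lambda$ be
a measure on a fixed ball of $\R^D$ with $\Lambda(B(\xi,r))\le Ar^\alpha$ for all
$\xi$ and $r$. Then
\[
\int\Big|\int_{S^{D-1}}e^{-2\pi iR\theta\cdot\xi}g(\theta)\,d\theta\Big|^2
d\Lambda(\xi)\lesssim A\,R^{-\beta}\|g\|^2_{L^2(S^{D-1})},\qquad R\ge1,
\]
uniformly in $\Lambda$.
\end{theorem}

For $0<R<1$ the same inequality is trivial. Now let $\R^d=V\oplus W$ be an orthogonal
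decomposition with $\dim W=D$, and write $x=x'+x''$ accordingly. For $a\in\R$,
$\eta\in V$ and $\xi\in W$, set
\begin{equation}\label{Edef}
\mathcal Ef(a,\eta,\xi)=\int_{\R^d}
e^{-2\pi i(a|x|^2+\eta\cdot x'+\xi\cdot x'')}f(x)\,dx .
\end{equation}

\begin{lemma}\label{cyl}
Let $\alpha$, $\beta$ and the measure $\Lambda$ on $W$ be as in Theorem \ref{dz}. If
$f$ is smooth and compactly supported in $\{c\le|x''|\le C\}$, where $c>0$, then
\[
\int_W\int_V\int_\R|\mathcal Ef(a,\eta,R\xi)|^2\,da\,d\eta\,d\Lambda(\xi)
\lesssim A\,R^{-\beta}\|f\|_2^2,\qquad R\ge1 .
\]
\end{lemma}

\begin{proof}
Write $x''=\rho\theta$ with $\theta\in S^{D-1}$, and let
\[
F(x',\rho,\xi)=\int_{S^{D-1}}e^{-2\pi i\rho\theta\cdot\xi}f(x'+\rho\theta)\,d\theta .
\]
In the variables $x'$ and $v=|x'|^2+\rho^2$, we have
\[
\mathcal Ef(a,\eta,\xi)=\iint e^{-2\pi i(av+\eta\cdot x')}
F(x',\rho,\xi)\,\tfrac12\rho^{D-2}\,dv\,dx' .
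\]
Plancherel's theorem on $\R\times V$ gives
\[
\iint|\mathcal Ef(a,\eta,R\xi)|^2\,da\,d\eta
=\frac12\iint|F(x',\rho,R\xi)|^2\rho^{2D-3}\,d\rho\,dx' .
\]
Integrate with respect to $\Lambda$, and apply Theorem \ref{dz} at frequency $\rho R$
for each fixed $(x',\rho)$. Since $c\le\rho\le C$, the result is
\[
\lesssim AR^{-\beta}\iint\!\!\int_{S^{D-1}}|f(x'+\rho\theta)|^2\,d\theta\,
\rho^{D-1}d\rho\,dx'=AR^{-\beta}\|f\|_2^2 .\qedhere
\]
\end{proof}

\section{Applications to point configurations}\label{sec:appl}

\subsection{Proof of Theorem \ref{main}}\label{sub:main}
The sharpness assertion is proved in Sec.~\ref{sec:sharp}. Choose $s$ with
$s_0(k,d)<s<\dH E$, and an $s$-Frostman probability measure $\mu$ on $E$.

We may assume that $\mu$ vanishes on hyperplanes. Indeed, let $H$ be an affine
subspace of least dimension $d'$ with $\mu(H)>0$. Then $d'\ge s>k$, and $\mu|_H$
vanishes on the hyperplanes of $H$. By \eqref{cases}, $s_0(k,d')\le s_0(k,d)$. So we
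may replace $\R^d$ by $H$, and $\mu$ by the normalization of $\mu|_H$.

Put $D=d-k+2\ge3$. We claim that
\begin{equation}\label{numer}
\frac{D-1}{D}\big(\min\{s,D-1\}+1\big)>d+1-s .
\end{equation}
If $s\ge D-1$, this says that $s>k$. If $s<D-1$, it says that
\[
s>\frac{Dd+1}{2D-1}=\frac d2+\frac{d+2}{4(d-k)+6}.
\]
Both inequalities hold by \eqref{s0}. Since also $s>\frac d2\ge\frac D2$, we can fix
$t$ and $\beta$ with
\begin{equation}\label{param}
\frac D2<t<\min\{s,D-1\},\qquad d+1-s<\beta<\frac{D-1}D(t+1).
\end{equation}

Call a tuple of open balls $U_0,\dots,U_k$ \emph{admissible} if their centers and
radii are rational and every tuple in
$\overline{2U_0}\times\overline{U_1}\times\dots\times\overline{U_k}$ is affinely
independent. Fix an admissible tuple and an integer $M\ge1$. Implicit constants may
depend on these choices. Let $G$ be the set of $B\in U_1\times\dots\times U_k$ such
that
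\[
M_t(b_1,\dots,b_{i-1},b_{i+1},\dots,b_k;\,b_i)\le M,\qquad i=1,\dots,k .
\]
By Proposition \ref{flats} with $j=k-1$, for which $d-j=D-1$, these sets exhaust
almost all of $U_1\times\dots\times U_k$ as $M\to\infty$.

Let $\mu_0=\mu|_{U_0}$ and $\nu_B=(\Phi_B)_*\mu_0$. For $R\ge1$, put
\[
\Omega_i(R)=\Big\{\omega\in\R^k: R\le|\omega_i|=\max_l|\omega_l|\le2R\Big\}.
\]
The main estimate is
\begin{equation}\label{key}
\int_G\int_{\Omega_i(R)}|\widehat{\nu_B}(\omega)|^2\,d\omega\,d\mu^k(B)
\lesssim R^{\,d+1-s-\beta},\qquad i=1,\dots,k .
\end{equation}
By symmetry, it is enough to prove it for $i=k$.

We first replace $\mu_0$ by a function. Take $\chi\in C_c^\infty(2U_0)$ with $\chi=1$
on $U_0$. For $\omega\in\Omega_k(R)$ and $B\in G$, the first two derivatives of the
quadratic polynomial $\omega\cdot\Phi_B$ are $O(R)$ on $2U_0$. Integration by parts
shows that the Fourier transform of $\chi e^{-2\pi i\omega\cdot\Phi_B}$ is
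$O_N(|\zeta|^{-N})$ for $|\zeta|\ge C_0R$, if $C_0$ is large. Hence
\begin{equation}\label{smooth}
\widehat{\nu_B}(\omega)=\int e^{-2\pi i\omega\cdot\Phi_B(x)}f(x)\,dx+O_N(R^{-N}),
\qquad f=\chi\cdot\big(\widehat{\mu_0}\one_{\{|\zeta|\le C_0R\}}\big)^\vee .
\end{equation}
The function $f$ does not depend on $B$ or $\omega$, and
$\|f\|_2^2\lesssim R^{d-s}$ by \eqref{ball}. The error term is negligible in
\eqref{key}.

Now fix $b_1,\dots,b_{k-1}$, and translate so that $b_1=0$. Let $V$ be the span of
$b_2,\dots,b_{k-1}$, which is $\{0\}$ if $k=2$, and let $W=V^\perp$. Then
$\dim W=D$. By admissibility, $|x''|\approx1$ on $2U_0\cup U_k$. We have
\[
\omega\cdot\Phi_B(x)=a|x|^2+\eta\cdot x'-2\omega_k\,b_k''\cdot x''
+\sum_l\omega_l|b_l|^2,
\qquad a=\sum_l\omega_l,\quad \eta=-2\sum_l\omega_lb_l' .
\]
So the integral in \eqref{smooth} has modulus
$|\mathcal Ef(a,\eta,-2\omega_kb_k'')|$. For fixed $\omega_k$ and $b_k$, the map
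$(\omega_1,\dots,\omega_{k-1})\mapsto(a,\eta)$ is an affine bijection onto
$\R\times V$. Its Jacobian is $2^{k-2}|b_2\wedge\dots\wedge b_{k-1}|\approx1$, again
by admissibility.

If $B\in G$, then $b_k$ belongs to
\[
Y=\{y\in U_k: M_t(b_1,\dots,b_{k-1};y)\le M\}.
\]
Let $\Lambda$ be the image of $d\tau\,d\mu(y)$ on $\{1\le|\tau|\le2\}\times Y$ under
the map $(\tau,y)\mapsto-2\tau y''\in W$. It is supported where $|\xi|\approx1$. Let
$r$ be small, and suppose that $-2\tau y''\in B(\xi,r)$. Then
$\delta(y'',\xi)\lesssim r$, and for each such $y$ the number $\tau$ is confined to an
interval of length $O(r)$. Therefore \eqref{cap} gives
\[
\Lambda(B(\xi,r))\lesssim r^{t+1}.
\]
We substitute $\omega_k=R\tau$ and apply Lemma \ref{cyl} with $\alpha=t+1$, as
\eqref{param} allows. This yields
\begin{align*}
\int_Y\int_{\Omega_k(R)}\Big|\int e^{-2\pi i\omega\cdot\Phi_B}f\,dx\Big|^2
d\omega\,d\mu(b_k)
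&\lesssim R\int_W\int_V\int_\R|\mathcal Ef(a,\eta,R\xi)|^2\,da\,d\eta\,d\Lambda(\xi)\\
&\lesssim R^{1-\beta}\|f\|_2^2\lesssim R^{\,d+1-s-\beta}.
\end{align*}
The bound is uniform in $b_1,\dots,b_{k-1}$. Integrating in these variables proves
\eqref{key}.

The exponent in \eqref{key} is negative by \eqref{param}. Summing over $i$ and over
dyadic $R$, we find that $\nu_B\in L^2(\R^k)$ for almost every $B\in G$. There are
only countably many choices of $M$ and of the admissible tuple. So for almost every
$B$, the measure $(\Phi_B)_*(\mu|_{U_0})$ is absolutely continuous whenever
$U_0,\dots,U_k$ is admissible and $B\in U_1\times\dots\times U_k$. If $B$ is affinely
independent, these balls $U_0$ cover the complement of its affine span, and that span
is $\mu$-null. This proves \eqref{ac}. \qed

\subsection{Proof of Corollary \ref{simplex}}
We add the vertices one at a time, as in \cite{IPPS,BFOPR}. Taking marginals in
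\eqref{ac} shows that, for each $j\le k$, the measure
$(\Phi_{(b_1,\dots,b_j)})_*\mu$ is absolutely continuous for $\mu^j$-almost every
choice of the pins.

Choose the vertices of $\Gamma$ independently with law $\mu$. Let $X$ be the vector of
squared edge lengths among the first $n$ vertices, and assume inductively that its law
is absolutely continuous. Let $Z$ be the vector of squared distances from the next
vertex to its earlier neighbors. If $A$ is a Lebesgue null Borel set, then its section
$A_X$ is almost surely null, by Fubini's theorem and the inductive hypothesis. Given
the first $n$ vertices, the law of $Z$ is almost surely absolutely continuous. Hence
$(X,Z)\in A$ with probability zero.

It follows that the law of the full vector of squared edge lengths is absolutely
continuous, and then so is the law of the edge lengths. The latter is carried by the
set in question. For $T_k(E)$, take $\Gamma$ to be the complete graph on $k+1$
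vertices. \qed

\subsection{Proof of Theorem \ref{regular}}
Here we linearize $\Phi_B$ on cubes whose side is about the square root of the
wavelength. This device comes from work on distance sets by Orponen \cite{Orp} and by
Keleti and Shmerkin \cite{KS}. For $k=1$ and $d=2$, positivity of the measure for sets
with equal Hausdorff and packing dimension is a theorem of Liu \cite{Liu}.

Choose $s<\dH E$ and $u>\dP E$ with $2s-u>k$ and $3s-u>d$; note that $s>k$. The set
$E$ is a countable union of compact sets of upper box dimension less than $u$.
Restricting a Frostman measure to one of them, we obtain an $s$-Frostman probability
measure $\mu$ on $E$ whose support meets $O(2^{un})$ dyadic cubes of side $2^{-n}$. As
in \S\ref{sub:main}, we may assume that $\mu$ vanishes on hyperplanes, because the
hypotheses persist when $d$ is decreased. Fix $p$ and $t$ with
\begin{equation}\label{param2}
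0<p<t<\min\{s,d-k\},\qquad 2s-u+p>d .
\end{equation}

For $x\in\R^d$ and $B\in(\R^d)^k$, let $L_{x,B}:\R^d\to\R^k$ be the derivative of
$\Phi_B$ at $x$. Its rows are the vectors $2(x-b_i)$; call their span $\Pi_{x,B}$. Fix
$M\ge1$. Let $G$ be the set of $(x,B)\in(\supp\mu)^{k+1}$ such that the $k$ singular
values of $L_{x,B}$ are at least $1/M$ and
\[
M_t(x,b_1,\dots,b_{i-1};b_i)\le M,\qquad i=1,\dots,k .
\]
By Proposition \ref{flats}, $\mu^{k+1}(G)\to1$ as $M\to\infty$.

For every $x$ and every unit vector $v$, we have
\begin{equation}\label{plane}
\int\one_G(x,B)\,\dist(v,\Pi_{x,B})^{-p}\,d\mu^k(B)\lesssim1 .
\end{equation}
To see this, place the origin at $x$, and let $\Pi_i$ be the span of
$b_1,\dots,b_i$. Then
\[
\dist(v,\Pi_i)=\dist(v,\Pi_{i-1})\,\delta(v'',b_i''),
\]
where the double primes denote components orthogonal to $\Pi_{i-1}$. Since $p<t$,
\eqref{cap} shows that the integral of $\delta(v'',b_i'')^{-p}$ over the allowed
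$b_i$ is $O(1)$. Integrating in $b_k,\dots,b_1$, in that order, gives \eqref{plane}.

For a function $\psi$ on $\R^k$, write $\psi_R(z)=R^k\psi(Rz)$.

\begin{lemma}\label{linear}
Let $\psi$ be a Schwartz function with $\widehat\psi$ supported in an annulus about
the origin. Let $Q$ be a cube of side $\ell\le1$, and let $R\ge\ell^{-1}$. Then, for
every $x$,
\[
\int\one_G(x,B)\,\big\|(L_{x,B})_*(\mu|_Q)*\psi_R\big\|_1\,d\mu^k(B)
\lesssim\big(\mu(Q)(R\ell)^{d-p}R^{-s}\big)^{1/2}+(R\ell)^{-1}\mu(Q).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\mu|_Q$, $\Pi=\Pi_{x,B}$ and $h=(L_{x,B})_*\lambda*\psi_R$, where
$(x,B)\in G$. The measure $(L_{x,B})_*\lambda$ is carried by a ball of radius
$O(\ell)$. By the Cauchy--Schwarz inequality on a slightly larger ball, and the decay
of $\psi$ outside it,
\[
\|h\|_1\lesssim\ell^{k/2}\|h\|_2+(R\ell)^{-1}\|\lambda\| .
\]
By Plancherel's theorem and the bounds on the singular values, there is an interval
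$J=[cR,CR]$ such that
\[
\|h\|_2^2\lesssim\int_{\xi\in\Pi,\ |\xi|\in J}|\widehat\lambda(\xi)|^2\,d\xi .
\]
Since $\lambda$ is carried by $Q$, for any large $N$ we have
\[
|\widehat\lambda(\xi)|^2\lesssim\ell^d\int|\widehat\lambda(\zeta)|^2
(1+\ell|\xi-\zeta|)^{-3N}\,d\zeta .
\]
Integrating over $\xi$, we obtain
\[
\ell^k\|h\|_2^2\lesssim\ell^d\int|\widehat\lambda(\zeta)|^2
\big(1+\ell\dist(\zeta,\Pi)\big)^{-p}\big(1+\ell\dist(|\zeta|,J)\big)^{-N}d\zeta .
\]
By \eqref{plane}, the integral in $B$ of the first weight is
$O((1+\ell|\zeta|)^{-p})$. Treating $|\zeta|\le cR/2$, $|\zeta|\approx R$ and
$|\zeta|\ge2CR$ separately, one sees that
\[
(1+\ell|\zeta|)^{-p}\big(1+\ell\dist(|\zeta|,J)\big)^{-N}
\lesssim(R\ell)^{-p}(1+|\zeta|/R)^{-2d}.
\]
Together with \eqref{ball}, summed over dyadic shells, this gives
\[
\int\one_G\,\ell^k\|h\|_2^2\,d\mu^k(B)\lesssim
\ell^d(R\ell)^{-p}R^{d-s}\|\lambda\| .
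\]
The Cauchy--Schwarz inequality in $B$ finishes the proof.
\end{proof}

Let $\ell_n=2^{-n}$ and $R_n=2^{(2-\epsilon)n}$. By \eqref{param2}, we can take
$\epsilon\in(0,1)$ so small that
\begin{equation}\label{eps}
u+(1-\epsilon)(d-p)-(2-\epsilon)s<0 .
\end{equation}
Let $\phi$ be a Schwartz function on $\R^k$ whose Fourier transform is compactly
supported and equal to $1$ near the origin. Then
$\phi_{R_n}-\phi_{R_{n-1}}=\psi_{R_n}$ for a fixed $\psi$ as in Lemma \ref{linear}.

Put $G_B=\{x:(x,B)\in G\}$, and fix an integer $n_0\ge1$. For $n\ge n_0$, let
$S_n=S_n(B)$ be the union of the dyadic cubes $Q$ of side $\ell_n$ such that
\[
\mu(Q'\cap G_B)>\tfrac12\mu(Q')
\]
for every dyadic cube $Q'\supseteq Q$ of side at most $2^{-n_0}$. These sets decrease
to a set $S=S(B)$.

Let $Q\subset S_n$ be one of these cubes, and let $x\in Q\cap G_B$. For $z\in Q$ we
have $\Phi_B(z)=\Phi_B(x)+L_{x,B}(z-x)+O(\ell_n^2)$. Since
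$\|\nabla\psi_R\|_1\lesssim R$, it follows that
\[
\big\|(\Phi_B)_*(\mu|_Q)*\psi_{R_n}\big\|_1\le
\big\|(L_{x,B})_*(\mu|_Q)*\psi_{R_n}\big\|_1+CR_n\ell_n^2\,\mu(Q).
\]
Averaging over $x\in Q\cap G_B$, we bound the left side by
\[
\frac2{\mu(Q)}\int_Q\one_G(x,B)\,
\big\|(L_{x,B})_*(\mu|_Q)*\psi_{R_n}\big\|_1\,d\mu(x)+C2^{-\epsilon n}\mu(Q).
\]
Now sum this bound over all dyadic cubes of side $\ell_n$ and positive measure, and
integrate in $B$. We use Lemma \ref{linear}, the inequality
$\sum_Q\mu(Q)^{1/2}\lesssim2^{un/2}$, and \eqref{eps}. For some $\gamma>0$, we obtain
\begin{equation}\label{L1}
\int\big\|(\Phi_B)_*(\mu|_{S_n(B)})*\psi_{R_n}\big\|_1\,d\mu^k(B)
\lesssim2^{-\gamma n}.
\end{equation}

The functions $g_n=(\Phi_B)_*(\mu|_{S_n})*\phi_{R_n}$ converge weakly to
$(\Phi_B)_*(\mu|_S)$, and
\[
\|g_n-g_{n-1}\|_1\le\big\|(\Phi_B)_*(\mu|_{S_n})*\psi_{R_n}\big\|_1
+\|\phi\|_1\,\mu(S_{n-1}\setminus S_n).
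\]
The last terms have a finite sum because the sets $S_n$ decrease. By \eqref{L1}, the
sequence $g_n$ therefore converges in $L^1$ for almost every $B$. So
$(\Phi_B)_*(\mu|_S)$ is absolutely continuous for these $B$.

By the martingale convergence theorem, $\mu$-almost every point of $G_B$ lies in
$S(B)$ for some $n_0$. Hence $(\Phi_B)_*(\mu|_{G_B})$ is absolutely continuous for
almost every $B$. Letting $M\to\infty$ through the integers proves \eqref{ac}. \qed

\section{Sharpness of the exponents}\label{sec:sharp}

There are compact sets $E\subset\R^d$ with $\dH E=k$ and $\mathcal H^k(E)=0$. The map
$\Phi_B$ is locally Lipschitz, so $\L^k(\Phi_B(E))=0$ for every choice of pins. Thus
the hypothesis $\dH E>k$ cannot be weakened in Theorem \ref{main}. By \eqref{cases},
the theorem is sharp for $k>\frac d2$.

For the unpinned problem we have the following lower bound. The bound
$\max\{\frac d2,k-1\}$ and the case $k=d=2$ appear in \cite{GILP}. The construction
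below is the Euclidean analogue of a finite field example from \cite{BHIPR}.

\begin{proposition}\label{lower}
Let $2\le k\le d$ and $s<\max\{\frac d2,\,k-1+\frac1k\}$. Then there is a compact set
$E\subset\R^d$ with $\dH E\ge s$ and $\L^{\binom{k+1}2}(T_k(E))=0$.
\end{proposition}

\begin{proof}
For $s<\frac d2$, take Falconer's set \cite{Fal85}, whose distance set is null. For the
other bound, let $0<\alpha<\frac1k$. If the integers $q_j$ increase quickly enough,
then
\[
A=\bigcap_j\big\{a\in[0,1]:\dist(a,q_j^{-1}\mathbb Z)\le q_j^{-1/\alpha}\big\}
\]
has Hausdorff dimension $\alpha$; see \cite{Fal85}. The set
$E=[0,1]^{k-1}\times A\times\{0\}^{d-k}$ then has dimension at least $k-1+\alpha$.

The squared edge lengths of a simplex are related by a linear isomorphism to the Gram
matrix of the vectors $x^i-x^0$, $1\le i\le k$. For a simplex in $E$, this matrix is
$Y^TY+aa^T$, where $Y$ is a $(k-1)\times k$ matrix and $a\in(A-A)^k$. The matrices
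$Y^TY$ lie in a bounded set $\Sigma$ of singular symmetric matrices. By the spectral
theorem, $\Sigma$ is contained in a Lipschitz image of $O(k)\times[-C,C]^{k-1}$, which
has dimension $\binom{k+1}2-1$. So the $r$-neighborhood of $\Sigma$ has measure
$O(r)$.

For each $j$, the vector $a$ is within $O(q_j^{-1/\alpha})$ of one of $O(q_j^k)$
points. The set of Gram matrices therefore has measure $O(q_j^{k-1/\alpha})$, which
tends to $0$ as $j\to\infty$. Finally, choose $\alpha$ close to $\frac1k$.
\end{proof}

\end{document}
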